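\documentclass{amsart}
\usepackage{amssymb,mathtools,tikz-cd,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\CPi}{\mathbb{CP}^\infty}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\MK}{\overline{M}}
\newcommand{\QSym}{\mathrm{QSym}}
\newcommand{\mQSym}{\mathfrak{m}\mathrm{QSym}}
\newcommand{\hatQ}{\,\widehat{\otimes}_\Z\,\Q}

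\begin{document}

\title{Quasisymmetric Schubert calculus, one letter at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pechenik and Satriano identified the completed rational $K$-theory of the James reduced product $J(\CPi)$ with the ring of quasisymmetric power series. They attached a $K$-class to each cell and showed that these classes form a basis, represented by quasisymmetric monomial glides. Their proof rests on an intricate evaluation of a M\"obius function.

We give a short proof of their theorem. The $K$-classes, the glides, and an explicit signed sum of monomial quasisymmetric functions all satisfy one two-term recursion, found by inspecting the first letter of a word. The argument works over $\Z$, and it also yields a $K$-theory basis for the James reduced product of any finite-dimensional flag variety $G/P$.
\end{abstract}

\maketitle

\section{Introduction}

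In the Schubert calculus of a Grassmannian, a cell decomposition singles out a basis of cohomology, and Schur functions make that basis computable. Structure sheaves and Grothendieck polynomials do the same for $K$-theory. O.~Pechenik and M.~Satriano \cite{PS} found a parallel picture for quasisymmetric functions, giving geometric content to the $K$-theoretic combinatorics begun by T.~Lam and P.~Pylyavskyy \cite{LP}. Their space is a cellular model of $\Omega\Sigma\CPi$, whose cohomology had been computed by A.~Baker and B.~Richter \cite{BR}. (For more recent models, with different spaces and bases, see \cite{GLL,NST:grove}.)

In this paper, we give a short proof of the main theorems of \cite{PS} and remove the need for rational coefficients.

\subsection{James reduced products and quasisymmetric functions}
A \newword{composition} $\alpha=(\alpha_1,\dots,\alpha_k)$ is a possibly empty list of positive integers, with length $\ell(\alpha)=k$ and size $|\alpha|=\sum_j\alpha_j$. Its \newword{monomial quasisymmetric function} is
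\[
M_\alpha=\sum_{i_1<\dots<i_k}y_{i_1}^{\alpha_1}\cdots y_{i_k}^{\alpha_k}.
\]
We consider the following rings of power series in $y_1,y_2,\dots$:
\[
\QSym=\bigoplus_\alpha\Z M_\alpha,\qquad \mQSym=\prod_\alpha\Z M_\alpha,\qquad \mQSym\hatQ=\prod_\alpha\Q M_\alpha.
\]
The last two carry the product topology, with discrete coefficients. A family is a \newword{Schauder basis} if each element has a unique expansion as a convergent series in that family. For a power series $f$, we write $f(y_1,\dots,y_n)$ for the result of setting the remaining variables to zero.

Let $X$ be a CW complex whose basepoint $*$ is a $0$-cell. The \newword{James reduced product} $J(X)$ is the space of words in the points of $X$, where the letter $*$ may be freely deleted. The words of length at most $n$ form the quotient $J_nX$ of $X^n$ under
\[
q_n\colon X^n\to J_nX,\qquad (p_1,\dots,p_n)\mapsto p_1\cdots p_n.
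\]
Products of cells other than $*$ are the cells of a CW structure on $J(X)$; see \cite{James} or \cite[\S3.2]{Hatcher}.

Filter $\CPi$ by the complex projective spaces $\{*\}=\bP^0\subset\bP^1\subset\cdots$. Then $J(\CPi)$ has one cell $e_\alpha$ for each composition $\alpha$. It has dimension $2|\alpha|$ and consists of the words $p_1\cdots p_k$ with $p_j\in\bP^{\alpha_j}\smallsetminus\bP^{\alpha_j-1}$. Say that $\alpha$ \newword{fits} $(n,m)$ if it has at most $n$ parts, each at most $m$. The cells $e_\alpha$ with $\alpha$ fitting $(n,m)$ make up the finite subcomplex $J_n\bP^m$.

\subsection{Cohomology}
The isomorphism below is due to \cite{BR}, and the identification of bases is \cite[Theorem~1.2]{PS}.

\begin{theorem}\label{thm:H}
With each $y_i$ in degree $2$, there is an isomorphism of graded rings $H^*(J(\CPi);\Z)\cong\QSym$ taking the class dual to the cell $e_\alpha$ to $M_\alpha$.
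\end{theorem}

\subsection{\texorpdfstring{$K$}{K}-theory}
Throughout, $K$ is representable complex topological $K$-theory. For a composition $\alpha$ with $k$ parts, each at most $m$, consider the reduced closed subscheme
\begin{equation}\label{eq:Z}
Z_{\alpha,n,m}=\bigl\{(p_1,\dots,p_n)\in(\bP^m)^n : \text{there are $i_1<\dots<i_k$ with $p_{i_j}\in\bP^{m-\alpha_j}$ for all $j$}\bigr\}.
\end{equation}
This is the union of products of linear spaces that is called the Poincar\'e dual of $\overline{q_n^{-1}(e_\alpha)}$ in \cite{PS}. As in that paper, a \newword{$K$-class} of $e_\alpha$ is a class $[e_\alpha]$ on $J(\CPi)$ that pulls back to $[\cO_{Z_{\alpha,n,m}}]$ on $(\bP^m)^n$ whenever $\alpha$ fits $(n,m)$.

The \emph{quasisymmetric monomial glide} $\MK_\alpha$ is defined through a M\"obius function, which we recall in Definition~\ref{def:glide}. For $r\in\Z_{>0}^k$, let $\alpha^r$ be the composition obtained by writing $\alpha_1$ exactly $r_1$ times, then $\alpha_2$ exactly $r_2$ times, and so on.

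\begin{theorem}\label{thm:K}
There are isomorphisms of topological rings
\[
K(J(\CPi))\cong\mQSym\qquad\text{and}\qquad K(J(\CPi))\hatQ\cong\mQSym\hatQ.
\]
In either ring, each cell $e_\alpha$ has a unique $K$-class, and these classes form a Schauder basis. The image of $[e_\alpha]$ is
\[
\MK_\alpha=\sum_{r\in\Z_{>0}^k}(-1)^{|r|-k}M_{\alpha^r},\qquad k=\ell(\alpha).
\]
\end{theorem}

The rational statement is \cite[Theorem~1.4]{PS}, together with Theorems~3.9 and~4.8 there; the authors suggest that an integral version may hold. Their proof is the only earlier one that we know. It finds the ring using the Chern character, and expands $[\cO_{Z_{\alpha,n,m}}]$ using A.~Knutson's M\"obius inversion formula \cite{Knutson}. It then evaluates the M\"obius function by means of the crosscut theorem, two sign-reversing involutions, a standardization argument, and a binomial identity.

We need none of these tools, and we assume no result of \cite{PS}. The ring comes from the five lemma. The classes come from the observation that, in \eqref{eq:Z}, either $i_1=1$ or $i_1>1$. This gives a Mayer--Vietoris sequence, and hence a recursion that is easy to solve.

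\begin{remark}
Several ingredients have precedents. The definitions, and the plan of pulling back along $q_n$, are from \cite{PS}. Detecting quasisymmetry by inserting zeros or basepoints is familiar; see \cite{NST:qdd,PS:double}. The containment relation in Lemma~\ref{lem:glide} is the composition order of F.~Bergeron, M.~Bousquet-M\'elou, and S.~Dulucq \cite{BBD}. Our case analysis for it is one step of the greedy factorization used by A.~Bj\"orner and B.~Sagan \cite[\S3]{BS}. Equation~\eqref{eq:hilbert} is an instance of the lcm-lattice formula for the Hilbert series of a monomial ideal \cite{GPW}. The ideal in question is generated by the terms of $M_\alpha$, and its equivariant Hilbert series is computed in \cite{GN}. Finally, our splitting of $Z_{\alpha,n,m}$ resembles the vertex decomposition of a subword complex at its first letter \cite{KM}.
\end{remark}

\medskip
\noindent\textbf{The sections are arranged as follows.} Section~\ref{sec:rings} computes the cohomology and $K$-theory rings together and proves Theorem~\ref{thm:H}. Section~\ref{sec:glides} introduces the recursion and derives the formula for $\MK_\alpha$. Section~\ref{sec:classes} shows that the structure sheaves obey the same recursion, which proves Theorem~\ref{thm:K}. Section~\ref{sec:flags}, which is not needed for these theorems, replaces $\bP^m$ by $G/P$.

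\section{Quasisymmetric functions from the James filtration}\label{sec:rings}

In this section, we compute the rings of the finite complexes $J_n\bP^m$ and pass to the limit. Let $h$ denote either $K$ or $H^*(-;\Z)$. We use three standard facts; see \cite[\S\S2.5, 2.7]{Atiyah} and \cite[Chapter~3]{Hatcher} for the first two, and \cite{Milnor} for the third.

\begin{itemize}
\item[(T1)] A finite CW complex $Y$ with only even-dimensional cells has no $K$-theory or cohomology in odd degree. Hence, for a nonempty subcomplex $Y'$, the sequence $0\to\widetilde h(Y/Y')\to h(Y)\to h(Y')\to0$ is exact.
\item[(T2)] We have $h((\bP^m)^n)=\Z[y_1,\dots,y_n]/(y_1^{m+1},\dots,y_n^{m+1})$. Here $y_i$ is pulled back from the $i$th factor, where it is $1-[\cO(-1)]$ in $K$-theory and $c_1(\cO(1))$ in cohomology.
\item[(T3)] If a CW complex $Y$ is the union of subcomplexes $Y_1\subset Y_2\subset\cdots$ as in (T1), then $K(Y)=\lim K(Y_n)$ and $H^{2d}(Y;\Z)=\lim H^{2d}(Y_n;\Z)$. Indeed, the $\lim^1$ term of Milnor's exact sequence vanishes by (T1).
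\end{itemize}

Let $Q_{n,m}\subset h((\bP^m)^n)$ be the subgroup with basis the $M_\alpha(y_1,\dots,y_n)$ for $\alpha$ fitting $(n,m)$.

\begin{proposition}\label{prop:finite}
The ring map $q_n^*\colon h(J_n\bP^m)\to h((\bP^m)^n)$ is injective with image $Q_{n,m}$.
\end{proposition}

\begin{proof}
Write $X=\bP^m$. Given $i_1<\dots<i_k$, let $s\colon X^k\to X^n$ place its arguments in positions $i_1,\dots,i_k$ and place $*$ elsewhere. The coefficient of $y_{i_1}^{\alpha_1}\cdots y_{i_k}^{\alpha_k}$ in $q_n^*\xi$ is the coefficient of $y_1^{\alpha_1}\cdots y_k^{\alpha_k}$ in $(q_ns)^*\xi$. Since the map $q_ns$ does not depend on $i_1,\dots,i_k$, the image of $q_n^*$ lies in $Q_{n,m}$.

Now induct on $n$, the case $n=0$ being trivial. Let $T_i\subset X^n$ be the locus $p_i=*$, and let $T=\bigcup_iT_i$. Then $q_n$ identifies $X^n/T$ with $J_nX/J_{n-1}X$. Let $I\subset h(X^n)$ be the span of the monomials that involve all $n$ variables; these are the $M_\alpha(y_1,\dots,y_n)$ with $\ell(\alpha)=n$. Consider the commutative diagram
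\[
\begin{tikzcd}
0\ar[r] & \widetilde h(X^n/T)\ar[r]\ar[d] & h(J_nX)\ar[r]\ar[d,"q_n^*"] & h(J_{n-1}X)\ar[r]\ar[d,"q_{n-1}^*"] & 0\\
0\ar[r] & I\ar[r] & Q_{n,m}\ar[r,"y_n\mapsto0"] & Q_{n-1,m}\ar[r] & 0.
\end{tikzcd}
\]
The top row is exact by (T1), and the bottom row by inspection of bases.

By (T1) again, $\widetilde h(X^n/T)$ maps isomorphically onto the kernel of $h(X^n)\to h(T)$. This kernel is $I$. Indeed, a class in the kernel vanishes on every $T_i$, so it is killed by each substitution $y_i\mapsto0$ and lies in $I$. Conversely, for $a>0$ the class $y_i^a$ lifts to $h(X^n,T_i)$, so every monomial in $I$ lifts to $h(X^n,T)$. Thus the left vertical map is an isomorphism. So is the right one, by induction, and the five lemma finishes the proof.
\end{proof}

The diagonal subcomplexes $J_n\bP^n$ are cofinal among the $J_n\bP^m$ and exhaust $J(\CPi)$. So (T3) gives $K(J(\CPi))=\lim_{n,m}K(J_n\bP^m)$. As in \cite{PS}, the completed rational ring is $K(J(\CPi))\hatQ=\lim_{n,m}\bigl(K(J_n\bP^m)\otimes\Q\bigr)$. Both rings carry the inverse limit topology.

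\begin{corollary}\label{cor:ring}
There is an isomorphism of topological rings $\psi\colon K(J(\CPi))\to\mQSym$ such that the pullback of any $\xi$ to $(\bP^m)^n$ is $\psi(\xi)(y_1,\dots,y_n)$. The same holds after applying $\hatQ$ to both sides.
\end{corollary}

\begin{proof}
Under Proposition~\ref{prop:finite}, restriction from $J_N\bP^M$ to $J_n\bP^m$ sets $y_i=0$ for $i>n$ and sets $y_i^{m+1}=0$ for all $i$. It therefore keeps $M_\alpha$ if $\alpha$ fits $(n,m)$, and kills it otherwise. Hence $\lim Q_{n,m}=\prod_\alpha\Z M_\alpha$ and $\lim(Q_{n,m}\otimes\Q)=\prod_\alpha\Q M_\alpha$, with the product topology and the multiplication of power series.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
Taking the same limit in each cohomological degree gives $H^*(J(\CPi);\Z)\cong\QSym$. For $\beta$ of length $k$, the coefficient of $M_\beta$ in the image of $\xi$ is the coefficient of $y_1^{\beta_1}\cdots y_k^{\beta_k}$ in $q_k^*\xi$. This is the value of $q_k^*\xi$ on the product of the cells of dimensions $2\beta_1,\dots,2\beta_k$. Since $q_k$ carries that product homeomorphically onto $e_\beta$, the coefficient is $\xi(e_\beta)$. So the class dual to $e_\alpha$ maps to $M_\alpha$.
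\end{proof}

\section{A recursion for quasisymmetric monomial glides}\label{sec:glides}

In this section, we recall the definition of $\MK_\alpha$ and match it with the signed sum in Theorem~\ref{thm:K}. We order $\Z_{\geq0}^n$ componentwise and write $y^c=y_1^{c_1}\cdots y_n^{c_n}$.

\begin{definition}[{\cite[\S3]{PS}}]\label{def:glide}
Let $\cS_\alpha\subset\Z_{\geq0}^n$ be the set of tuples obtained by inserting zeros into $\alpha$; it is empty if $n<\ell(\alpha)$. Let $\cP_\alpha$ be its closure under componentwise maximum. Define $\mu\colon\cP_\alpha\to\Z$ by requiring $\sum_{\tau\leq\sigma}\mu(\tau)=1$ for every $\sigma\in\cP_\alpha$. The \newword{quasisymmetric monomial glide} is
\[
\MK_\alpha(y_1,\dots,y_n)=\sum_{\sigma\in\cP_\alpha}\mu(\sigma)\,y^\sigma.
\]
\end{definition}

\begin{theorem}\label{thm:formula}
For $\alpha$ of length $k$, let $R_\alpha=\sum_{r\in\Z_{>0}^k}(-1)^{|r|-k}M_{\alpha^r}\in\mQSym$. Then, for every $n$,
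\[
\MK_\alpha(y_1,\dots,y_n)=R_\alpha(y_1,\dots,y_n).
\]
In particular, these polynomials are the truncations of a single quasisymmetric power series $\MK_\alpha=R_\alpha$.
\end{theorem}

\begin{example}
We have $\MK_{(a)}=M_{(a)}-M_{(a,a)}+M_{(a,a,a)}-\cdots=1-\prod_i(1-y_i^a)$. In four variables,
\[
\MK_{(1,3)}=M_{(1,3)}-M_{(1,1,3)}-M_{(1,3,3)}+M_{(1,1,1,3)}+M_{(1,1,3,3)}+M_{(1,3,3,3)}.
\]
\end{example}

For nonempty $\alpha$, let $a$ be its first part and let $\alpha'$ be the composition formed by the remaining parts. We say that a family $F_\alpha(y_1,\dots,y_n)$ satisfies the \newword{first-letter recursion} if
\begin{equation}\label{eq:rec}
F_\alpha(y_1,\dots,y_n)=y_1^a\,F_{\alpha'}(y_2,\dots,y_n)+(1-y_1^a)\,F_\alpha(y_2,\dots,y_n)
\end{equation}
for $\alpha\neq\varnothing$ and $n\geq1$, with the initial conditions that $F_\varnothing=1$ for all $n$, and $F_\alpha=0$ for $\alpha\neq\varnothing$ and $n=0$. By induction on $n$, these conditions determine the family.

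\begin{lemma}\label{lem:R}
The polynomials $R_\alpha(y_1,\dots,y_n)$ satisfy the first-letter recursion.
\end{lemma}

\begin{proof}
The initial conditions are clear. The terms of $R_\alpha(y_1,\dots,y_n)$ that omit $y_1$ sum to $R_\alpha(y_2,\dots,y_n)$. In the other terms, $y_1$ uses up the first part $a$ of $\alpha^r$. If $r_1=1$, then what remains of $\alpha^r$ is $(\alpha')^{(r_2,\dots,r_k)}$, and these terms sum to $y_1^aR_{\alpha'}(y_2,\dots,y_n)$. If $r_1>1$, then what remains is $\alpha^{(r_1-1,r_2,\dots,r_k)}$, and these terms sum to $-y_1^aR_\alpha(y_2,\dots,y_n)$.
\end{proof}

\begin{lemma}\label{lem:glide}
The polynomials $\MK_\alpha(y_1,\dots,y_n)$ satisfy the first-letter recursion.
\end{lemma}

\begin{proof}
Say that $c\in\Z_{\geq0}^n$ \newword{contains} $\alpha$ if $c$ lies above an element of $\cS_\alpha$, that is, if there are $i_1<\dots<i_k$ with $c_{i_j}\geq\alpha_j$ for all $j$. The coefficient of $y^c$ in $\MK_\alpha(y_1,\dots,y_n)/\prod_i(1-y_i)$ is the sum of $\mu(\sigma)$ over the $\sigma\in\cP_\alpha$ with $\sigma\leq c$. If $c$ does not contain $\alpha$, there are no such $\sigma$. Otherwise there is a greatest one, namely their componentwise maximum, so the sum is $1$. Therefore
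\begin{equation}\label{eq:hilbert}
\MK_\alpha(y_1,\dots,y_n)=\prod_{i=1}^n(1-y_i)\sum_{c\text{ contains }\alpha}y^c.
\end{equation}
The initial conditions follow at once. If $c_1\geq a$, then $c$ contains $\alpha$ exactly when $(c_2,\dots,c_n)$ contains $\alpha'$. If $c_1<a$, then $c$ contains $\alpha$ exactly when $(c_2,\dots,c_n)$ does. Since
\[
(1-y_1)\sum_{c_1\geq a}y_1^{c_1}=y_1^a\qquad\text{and}\qquad(1-y_1)\sum_{0\leq c_1<a}y_1^{c_1}=1-y_1^a,
\]
splitting the sum in \eqref{eq:hilbert} into these two cases gives \eqref{eq:rec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
By Lemmas~\ref{lem:R} and~\ref{lem:glide}, both sides satisfy the first-letter recursion, which has only one solution.
\end{proof}

\begin{remark}
The sum $R_\alpha$ has no cancellation, since the sign of $M_\beta$ is always $(-1)^{\ell(\beta)-k}$. If the maximal runs of equal parts in $\alpha$ have lengths $N_i$, then the composition in which they are stretched to lengths $\ell_i$ occurs $\prod_i\binom{\ell_i-1}{N_i-1}$ times. This recovers the coefficients found in \cite[\S3]{PS}.

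That paper also writes $\MK_\alpha$ as a sum over the strings reachable from $\cS_\alpha$ by the moves $0p\Rightarrow p0$ and $0p\Rightarrow p\bar p$, with a sign for each bar. These are exactly the strings whose nonzero entries spell some $\alpha^r$, with all but the first copy of each $\alpha_j$ barred. Indeed, the moves preserve this form, and any such string is reached by starting each $\alpha_j$ at the position of its last copy and moving it left. So that formula agrees with $R_\alpha$ term by term.
\end{remark}

\section{The \texorpdfstring{$K$}{K}-classes of the cells}\label{sec:classes}

We now show that the structure sheaves satisfy the same recursion, and deduce Theorem~\ref{thm:K}.

On a smooth complex projective variety, a coherent sheaf has a finite resolution by vector bundles, and hence a class in $K$-theory. This class is additive in short exact sequences \cite[\S15.1 and Appendix~B.8]{Fulton}. Taking external tensor products of resolutions shows that $[\cO_{V\times A}]$ is the external product of $[\cO_V]$ and $[\cO_A]$. The Koszul resolution shows that $[\cO_{\bP^{m-a}}]=(1-[\cO(-1)])^a$ on $\bP^m$.

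\begin{proposition}\label{prop:sheaf}
If all parts of $\alpha$ are at most $m$, then $[\cO_{Z_{\alpha,n,m}}]=\MK_\alpha(y_1,\dots,y_n)$ in $K((\bP^m)^n)$ for every $n\geq0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:glide} and induction on $n$, it is enough to check the first-letter recursion for the left side. The initial conditions hold because $Z_{\varnothing,n,m}=(\bP^m)^n$, while $Z_{\alpha,0,m}$ is empty for $\alpha\neq\varnothing$.

For $\alpha\neq\varnothing$ and $n\geq1$, put
\[
X=\bP^m,\qquad V=\bP^{m-a},\qquad A=Z_{\alpha',n-1,m},\qquad C=Z_{\alpha,n-1,m}.
\]
Note that $C\subseteq A$. Separating the cases $i_1=1$ and $i_1>1$ in \eqref{eq:Z}, we find
\[
Z_{\alpha,n,m}=(V\times A)\cup(X\times C)\ \subseteq\ X\times X^{n-1}.
\]
Pull back the ideal sheaves of $V$, $A$, and $C$ to $X\times X^{n-1}$. The two pieces above then have ideals $\cI_V+\cI_A$ and $\cI_C$. Products of reduced complex schemes are reduced, so these ideals are radical, and their intersection is the ideal of $Z_{\alpha,n,m}$. Since $\cI_A\subseteq\cI_C$, their sum is $\cI_V+\cI_C$, the ideal of $V\times C$. We obtain an exact sequence
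\[
0\to\cO_{Z_{\alpha,n,m}}\to\cO_{V\times A}\oplus\cO_{X\times C}\to\cO_{V\times C}\to0.
\]
Hence $[\cO_{Z_{\alpha,n,m}}]=y_1^a[\cO_A]+(1-y_1^a)[\cO_C]$, with $[\cO_A]$ and $[\cO_C]$ written in the variables $y_2,\dots,y_n$. This is \eqref{eq:rec}.
\end{proof}

The following is the precise form of Theorem~\ref{thm:K}. Its rational version is \cite[Theorem~4.8]{PS}.

\begin{theorem}\label{thm:precise}
The following statements hold with integer coefficients and with rational coefficients.
\begin{enumerate}
\item If $\alpha$ fits $(n,m)$, then $[\cO_{Z_{\alpha,n,m}}]=q_n^*[e_\alpha]_{n,m}$ for a unique class $[e_\alpha]_{n,m}$ on $J_n\bP^m$.
\item The classes $[e_\alpha]_{n,m}$ are the restrictions of a unique class $[e_\alpha]$ on $J(\CPi)$. In particular, they are compatible as $n$ and $m$ vary.
\item We have $\psi([e_\alpha])=\MK_\alpha$.
\item The classes $[e_\alpha]$ form a Schauder basis.
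\end{enumerate}
\end{theorem}

\begin{proof}
Since $\MK_\alpha\in\mQSym$ by Theorem~\ref{thm:formula}, we may set $[e_\alpha]=\psi^{-1}(\MK_\alpha)$. Let $[e_\alpha]_{n,m}$ be its restriction to $J_n\bP^m$. By Corollary~\ref{cor:ring} and Proposition~\ref{prop:sheaf},
\[
q_n^*[e_\alpha]_{n,m}=\MK_\alpha(y_1,\dots,y_n)=[\cO_{Z_{\alpha,n,m}}].
\]
Uniqueness in (1) holds because $q_n^*$ is injective. Uniqueness in (2) holds because the pairs $(n,m)$ that $\alpha$ fits are cofinal. This proves (1)--(3).

By Theorem~\ref{thm:formula}, the difference $\MK_\alpha-M_\alpha$ involves only $M_\beta$ with $|\beta|>|\alpha|$. So every series $\sum_\alpha c_\alpha\MK_\alpha$ converges, and its coefficient of $M_\beta$ is $c_\beta$ plus an integer combination of the finitely many $c_\alpha$ with $|\alpha|<|\beta|$. For any prescribed sum, these equations have a unique solution over $\Z$ or $\Q$, by induction on $|\beta|$. This proves (4).
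\end{proof}

Corollary~\ref{cor:ring}, Theorem~\ref{thm:formula}, and Theorem~\ref{thm:precise} together establish Theorem~\ref{thm:K}.

\section{Other flag varieties}\label{sec:flags}

Pechenik and Satriano ask whether related spaces have $K$-theory bases like theirs \cite[\S1.3]{PS}. We close by observing that the proof above supplies such a basis for $J(G/P)$.

Let $X=G/P$, where $G$ is a complex semisimple group and $P$ is a parabolic subgroup. Give $X$ its Schubert cells, indexed by the minimal coset representatives $w\in W^P$, with the $0$-cell as basepoint. Let $X^w$ be the opposite Schubert variety and let $\xi_w=[\cO_{X^w}]$. The $\xi_w$ form a $\Z$-basis of $K(X)$, because the leading terms $[X^w]$ of their Chern characters form a basis of $H^*(X;\Z)$; see \cite[\S2.5]{AH}. We have $\xi_{\mathrm{id}}=1$. Every other $\xi_w$ restricts to zero at the basepoint, which $X^w$ misses. The K\"unneth formula gives $K(X^n)=K(X)^{\otimes n}$, and we write $\xi_w^{(i)}$ for the pullback of $\xi_w$ from the $i$th factor.

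The cells of $J(X)$ are indexed by the words $\Theta=(w_1,\dots,w_k)$ in the alphabet $W^P\smallsetminus\{\mathrm{id}\}$. Define $\Theta^r$ by repeating letters as before. Define $Z_{\Theta,n}\subseteq X^n$ as in \eqref{eq:Z}, with $X^{w_j}$ in place of $\bP^{m-\alpha_j}$.

\begin{theorem}
We have $K(J(X))=\prod_\Theta\Z M_\Theta$, where $M_\Theta$ is the unique class whose pullback to each $X^n$ is
\[
\sum_{1\leq i_1<\dots<i_k\leq n}\xi_{w_1}^{(i_1)}\cdots\xi_{w_k}^{(i_k)}.
\]
For each $\Theta$, there is a unique class $[e_\Theta]$ whose pullback to each $X^n$ is $[\cO_{Z_{\Theta,n}}]$. It is given by
\[
[e_\Theta]=\sum_{r\in\Z_{>0}^k}(-1)^{|r|-k}M_{\Theta^r},
\]
and these classes form a Schauder basis of $K(J(X))$.
\end{theorem}

\begin{proof}
Replace the powers $y_i^a$ by the classes $\xi_w^{(i)}$, so that monomials become products with one factor for each position. The proof of Proposition~\ref{prop:finite} uses only two properties of monomials. They form a basis, and restriction to $p_i=*$ kills those with a nontrivial $i$th factor while keeping the others. Both properties hold here, so that proof and (T3) give the first claim.

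The exact sequence in the proof of Proposition~\ref{prop:sheaf} is valid for any reduced $V\subseteq X$. Taking $V=X^{w_1}$, we see that the classes $[\cO_{Z_{\Theta,n}}]$ satisfy the first-letter recursion with $\xi_{w_1}^{(1)}$ in place of $y_1^a$. The proof of Lemma~\ref{lem:R} only sorts terms according to whether position $1$ is used, so it shows that the pullbacks of the signed sums satisfy this recursion too. This gives the existence of $[e_\Theta]$ and its formula, and uniqueness follows from the injectivity of each $q_n^*$.

Finally, $[e_\Theta]-M_\Theta$ involves only words longer than $\Theta$, and there are finitely many words of each length. So the triangularity argument for Theorem~\ref{thm:precise}(4) applies, with length in place of size.
\end{proof}

\end{document}
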